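# Tritangents to singular sextic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a singular reduced complex plane sextic, other than six concurrent lines, has at most 65 tritangents. Hence, Degtyarev's bounds (72 tritangents, 66 real ones) and his classification of the sextics with more than 65 tritangents hold without the smoothness hypothesis. The hypothesis on the ground field cannot be removed: in characteristic 43 there is a smooth sextic with at least 74 tritangents.

## 1. Introduction

Unless stated otherwise, the ground field is $\mathbb C$. A *sextic* is a reduced curve $C=\{F=0\}\subset\mathbb P^2$ of degree six other than a union of six concurrent lines (which has a whole pencil of tritangents). A *tritangent* is a line on which $F$ restricts to a square. Thus, we count the lines all of whose local intersection indices with $C$ are even, including those through singular points, and also the linear components of $C$. The number of tritangents is denoted by $t(C)$.

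### 1.1. Principal results

The tritangents to $C$ are the images of the lines in the double plane ramified over $C$. For smooth $C$, Elkies [8] proved that $t(C)\le76$. Degtyarev [3, Theorem 1.1] showed that $t(C)\le65$ with exactly three exceptions, up to projective equivalence: two curves with 66 tritangents, and the curve
$$z_0^6+z_1^6+z_2^6=10(z_0^3z_1^3+z_1^3z_2^3+z_2^3z_0^3)\tag{1.1}$$
with 72.

In other degrees, singular surfaces have needed a separate treatment. The bound of 64 lines was extended to singular quartics not ruled by lines by Veniani [17] and González-Alonso and Rams [9]. Degtyarev and Rams studied $K3$-surfaces of degrees 4, 6 and 8 with simple singularities [4, 5, 6], and in [4] they raise the question of whether the maximal number of lines can be attained by a singular surface. We answer it in degree 2, with no restriction on the singularities.

**Theorem 1.1** (see §7.1). *Let $C$ be any sextic, possibly singular or reducible. Then one of the following holds:*

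- *$t(C)=72$, and $C$ is the smooth curve (1.1);*
- *$t(C)=66$, and $C$ is one of the two smooth curves found in [3];*
- *$t(C)\le65$.*

The closest earlier result is the recent theorem that $\mathbb R^{19}$ contains at most 72 equiangular lines, due to Djaljapayan, Liao and Yu [7] and, independently, Greaves, Phan and Zhu [10]. Through §2.2, it gives $t(C)\le72$ when all singularities of $C$ are simple. It does not exclude any of the values $66,\dots,72$ for singular curves.

**Addendum 1.2** (see §7.1). *For a singular sextic $C$ one has:*

1. *$t(C)\le56$ if $C$ has a point of multiplicity at least three;*
2. *$t(C)\le60$ if $C$ has a singular point other than a node;*
3. *$t(C)\le64$ if $C$ has at least two singular points;*
4. *$t(C)\le65$ in all cases.*

**Corollary 1.3** (see §7.1). *Any real sextic has at most 66 real tritangents. Equality holds only for the smooth real curve of [3, Theorem 1.3].*

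The other hypothesis in [3] concerns the ground field. It is well known that the Fermat sextic has 126 tritangents in characteristic 5. The bound 72 also fails for a much larger prime.

**Theorem 1.4** (see §7.2). *Over an algebraically closed field of characteristic 43, there is a smooth sextic with at least 74 tritangents.*

**Remark 1.5.** The bound 65 in Theorem 1.1 is attained by a smooth curve [3]. We do not claim that the bounds in Addendum 1.2 are sharp, and we do not decide whether the value $t(C)=61$, left open in [3], occurs.

### 1.2. Contents of the paper

In §2 we reduce the problem to sextics with a single node. In §3 we show that a counterexample would have exactly 10 tritangents through the node and 56 others. This uses a signature congruence and a theorem of Shao and Zhu [16]. The 56 tritangents give rise to 28 vectors in $\mathbb R^8$. We study these vectors in §4 and prove in §5 and §6 that they cannot exist. The main results are assembled in §7.

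The results quoted from [3, 11, 16] rely on machine computation (in the case of [16], through [7]). The arguments given here need none.

## 2. The reduction

### 2.1. Equiangular systems

The *norm* of a vector is its squared length. The Gram matrix $G$ of any vectors in $\mathbb R^d$ satisfies
$$(\operatorname{tr}G)^2\le d\operatorname{tr}G^2.\tag{2.1}$$
A *system* is a set of vectors of norm $\frac52$ with mutual products $\pm\frac12$. By (2.1), a system in $\mathbb R^d$, $d<25$, has at most $24d/(25-d)$ elements. This is the classical relative bound [12]. We also use two deeper facts.

**Theorem 2.1.**

1. (Greaves, Syatriadi, Yatsyna [11]) *A system in $\mathbb R^{17}$ has at most 48 elements.*
2. (Shao, Zhu [16, Theorem 3]) *The lattice generated by any system of 57 vectors in $\mathbb R^{18}$ contains a vector of norm 2.*

In [16], all norms are twice ours.

### 2.2. The covering surface

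Let $\pi\colon X\to\mathbb P^2$ be the minimal resolution of the double plane $w^2=F$, and let $h=\pi^*\mathcal O(1)$, so that $h^2=2$. If all singularities of $C$ are simple, then $X$ is a $K3$-surface and $NS(X)$ has rank at most 20. In all cases, the form $\langle x,y\rangle=-x\cdot y$ is positive definite on $h^\perp\subset NS(X)\otimes\mathbb R$.

A *line* in $X$ is an irreducible curve $l$ with $l\cdot h=1$. Each line maps isomorphically onto a tritangent, and each tritangent lifts to a line. If $\pi(l)$ avoids the non-simple singular points, then $l^2=-2$ by adjunction. If $\pi(l)\ne L'=\pi(l')$, then $l\cdot l'\in\{0,1\}$, because $l\cdot\pi^*L'=1$ and $\pi^*L'$ contains $l'$ but not $l$.

Hence, as in [8], if we choose one lift of each tritangent avoiding the non-simple points, the vectors
$$x_l=l-\tfrac12h$$
form a system.

### 2.3. Points of multiplicity at least three

**Lemma 2.2.** *There are at most 12 tritangents through a double point of $C$, and at most 10 through a point of higher multiplicity.*

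*Proof.* Let the point be $(0:0:1)$, of multiplicity $\mu\le5$. Write $F=\sum_{i\ge\mu}f_i(z_0,z_1)z_2^{6-i}$. The lines through the point are parametrized by $(z_0:z_1)$.

If $\mu$ is odd, a tritangent is a zero of $f_\mu$. If $\mu=4$, it is a zero of $f_5^2-4f_4f_6$. If $\mu=2$, it is a multiple zero of the discriminant of the binary quartic with coefficients $f_2,\dots,f_6$, since squares are singular points of the discriminant hypersurface. The last two forms have degrees 10 and 24, and they are nonzero because $F$ is square free. ∎

**Proposition 2.3.** *If $C$ has a point $P$ of multiplicity at least three, then $t(C)\le56$.*

*Proof.* Choose $P$ non-simple if possible, and let $Z$ consist of $P$ and all non-simple points. A non-simple point has $\delta$-invariant at least 6, whereas the $\delta$-invariants of $C$ add up to at most 15. Hence $|Z|\le2$, and at most 20 tritangents meet $Z$.

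Consider any finite set of tritangents avoiding $Z$, and let $d$ be the rank of the corresponding system. The classes $2x_l$ are represented by cycles in the part $X^\circ\subset X$ lying over the complement of small balls about $Z$.

Perturb $C$ to a smooth sextic, with covering $K3$-surface $X'$. By the simultaneous resolution of simple singularities, $X^\circ$ embeds in $X'$ as an oriented manifold, disjointly from the Milnor fiber at $P$. The germ $(C,P)$ deforms to an ordinary triple point, so the homology of this fiber contains the negative definite lattice $D_4$.

The intersection form of $X'$ has 19 negative squares. Therefore $d\le15$, and the relative bound allows at most 36 tritangents avoiding $Z$. ∎

### 2.4. Double points

Assume now that $C$ has double points only, so that $X$ is a $K3$-surface.

**Proposition 2.4.** *If $C$ has a point of type $A_n$, $n\ge2$, then $t(C)\le60$. If $C$ has two nodes, then $t(C)\le64$.*

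*Proof.* The tritangents avoiding an $A_n$-point give a system orthogonal to $n$ exceptional curves. For $n\ge2$, this system lies in $\mathbb R^{17}$, and $t(C)\le48+12$.

Let $P$ be a node with exceptional curve $e$. The pull-back of any line through $P$ contains $e$. Hence, lifts $l,l'$ of distinct tritangents through $P$ satisfy $l\cdot e=1$ and $l\cdot l'=0$. The projections $x_l+\frac12e$ of their vectors to $e^\perp$ therefore have norm 2 and are pairwise orthogonal.

Suppose that there are two nodes $P,P'$ and $t(C)\ge65$. Choose 64 tritangents other than $PP'$. Let $p$ of them pass through $P$ and $q$ through $P'$, and put $\nu=p+q\le24$. Project their vectors to the orthogonal complement of both exceptional curves, which has dimension at most 17. Apart from those just computed, the products do not change. The Gram matrix $G$ of the projections satisfies
$$\operatorname{tr}G=160-\tfrac12\nu,\qquad
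\operatorname{tr}G^2=1408-2\nu-\tfrac14(p^2+q^2)\le1408-2\nu-\tfrac18\nu^2.$$
Now (2.1) gives $19\nu^2-1008\nu+13312\le0$, which is false for all $\nu\le24$. ∎

## 3. Sextics with a single node

This section and §§4–6 are devoted to the following statement.

**Theorem 3.1.** *If the only singular point of $C$ is a node $P$, then $t(C)\le65$.*

We assume throughout that $t(C)\ge66$. Write $t(C)=t_0+m$, where $m\le12$ is the number of tritangents through $P$.

### 3.1. The lattice $W$

Let $e$ be the exceptional curve, and put
$$f=h-e,\qquad K=\{h,e\}^\perp\subset NS(X).$$
Then $\operatorname{rk}K\le18$. For a class $c\in NS(X)$ with $c^2=-2$ we have:
$$c\cdot h=0\ \Longrightarrow\ c=\pm e;\qquad c\cdot h=1,\ c\cdot e\ge0\ \Longrightarrow\ c\text{ is a line}.\tag{3.1}$$
Indeed, $c$ or $-c$ is effective by Riemann–Roch, and $e$ is the only irreducible curve of degree 0. In the second case, $c=l+ke$ with $k\ge0$ and $l\cdot e\le1$, whence $k=0$.

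**Lemma 3.2.** *One has $t_0\le56$. Consequently, $m\ge10$.*

*Proof.* Otherwise, by Theorem 2.1(2), some integral combination $\sum n_lx_l\in K\otimes\mathbb R$ has norm 2. This norm is congruent to $\frac12\sum n_l$ modulo $\mathbb Z$. Hence $\sum n_l$ is even and the vector lies in $K$, contradicting (3.1). ∎

Let $\mathcal X$ be the set of all $2t_0$ vectors $x_l$ with $l\cdot e=0$, both lifts of each tritangent being used. Fix one of them, $x_0=l_0-\frac12h$.

The two lifts of a tritangent through $P$ add up to $f$, and $l_0\cdot f=1$. Let $l_1,\dots,l_m$ be the lifts disjoint from $l_0$. The vectors $u_i=l_i-\frac12f\in K\otimes\mathbb R$ have norm 2 and are pairwise orthogonal, and $\langle x,u_i\rangle=\pm\frac12$ for all $x\in\mathcal X$. Put
$$W=K\cup(K+u_1),\qquad W'=W+x_0.$$
Then $W$ is an even lattice containing all $u_i$ and $2x_0$, and $\langle z,u_i\rangle\in\mathbb Z+\frac12$ for all $z\in W'$.

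**Lemma 3.3.** *The only vectors of norm 2 in $W$ are $\pm u_i$. All vectors of $W'$ have norm at least $\frac52$, with equality exactly on $\mathcal X$.*

*Proof.* By (3.1), a vector $w\in W$ of norm 2 lies in $K+u_1$, and $w+\frac12f$ is a line meeting $e$. Hence $w=\pm u_i$.

Any $z\in W'$ has norm at least $m/8>\frac12$. If $z\in K+x_0$, its norm is $\frac12\bmod2$; if it equals $\frac52$, then $z+\frac12h$ is a line by (3.1). If $z\in K+x_0+u_1$, its norm is $\frac32\bmod 2$. It cannot equal $\frac32$, as then $z+\frac12e\in NS(X)$ would contradict (3.1). ∎

### 3.2. The tritangents through the node

**Lemma 3.4.** *Any ten of the vectors $u_i$ span an imprimitive sublattice of $W$.*

*Proof.* The lattice $U=\mathbb Zf+\mathbb Zl_0$ is unimodular. The orthogonal projection to $K\otimes\mathbb R$ identifies $U^\perp\subset NS(X)$ with $W$, sending $l_i$ to $u_i$.

Suppose that $u_1,\dots,u_{10}$ span a primitive sublattice. Then $R=U\oplus\mathbb Zl_1\oplus\dots\oplus\mathbb Zl_{10}$ is primitive in the unimodular lattice $H^2(X;\mathbb Z)$. Its orthogonal complement has signature $(2,8)$ and discriminant group $(\mathbb Z/2)^{10}$. Therefore the form $b(w,w')=\frac12w\cdot w'$ on $R^\perp$ is integral and unimodular.

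The projection of $e$ to $R\otimes\mathbb Q$ is $2l_0+4f-\frac12\sum_{i=1}^{10}l_i$, of square 3. Hence its projection to $R^\perp\otimes\mathbb Q$ is $\frac12v$, where $v\in R^\perp$ and $b(v,v)=-10$.

For each $w\in R^\perp$ there is an integral class of the form $c=\frac12w+\frac12\sum_{i\in J}l_i$. The integrality of $c^2$ and $c\cdot e$ gives
$$b(w,w)\equiv|J|\equiv b(w,v)\pmod 2.$$
Thus, $v$ is characteristic. The square of a characteristic vector of a unimodular lattice is congruent to the signature modulo 8 [15, Ch. V]. But $-10\not\equiv2-8\pmod8$. ∎

**Corollary 3.5.** *One has $m=10$ and $t_0=56$. After renumbering, the primitive hull of $\sum\mathbb Zu_i$ in $W$ is generated by the $u_i$ and $\tau=\frac12(u_1+\dots+u_8)$.*

*Proof.* Modulo the $u_i$, an element of the hull has the form $\frac12\sum_{i\in J}u_i$. Its norm is even and is not 2, so $|J|\in\{0,8,12\}$. By Lemma 3.4, any ten indices contain such a set $J$ of size 8. Eleven indices contain at most one, since two would have a symmetric difference of size at most 6. If $m\ge11$, removing a point of this set from the eleven indices gives a contradiction. ∎

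### 3.3. Passing to dimension eight

Let $z\mapsto\bar z$ be the projection of $K\otimes\mathbb R$ to the orthogonal complement of $u_1,\dots,u_{10}$. We **double** the form on this complement and regard it as a subspace of $\mathbb R^8$, with the product denoted by a dot:
$$\bar z\cdot\bar z'=2\langle z,z'\rangle-\sum_{i=1}^{10}\langle z,u_i\rangle\langle z',u_i\rangle.\tag{3.2}$$
Let $M$ and $M'$ be the images of $W$ and $W'$, and let $\Omega=\{1,\dots,8\}$.

The *word* of $w\in W$ is the set $J$ of indices $i$ for which $\langle w,u_i\rangle$ is odd. It is determined by $\bar w$ up to complementing $J\cap\Omega$ in $\Omega$. The size of $J\cap\Omega$ is even, since $\langle w,\tau\rangle\in\mathbb Z$. By (3.2), the lattice $M$ is integral and
$$\bar w\cdot\bar w'\equiv|J\cap J'|\pmod2.\tag{3.3}$$
Adding the vectors $u_i$, we can make the norm of $w$ equal to $\frac12(\bar w^2+|J|)$. So Lemma 3.3 implies that
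$$\bar w^2+|J|\ge8\quad\text{whenever }\bar w\ne0,\text{ for both choices of }J.\tag{3.4}$$

From now on, a *root* is a vector of square 2 in $M$. By (3.4), its word is $I\cup\{9,10\}$, where $I\subset\Omega$ and $|I|=4$. In particular, the sum of two roots is never a root. Hence the roots are $\pm\rho_1,\dots,\pm\rho_r$ with the $\rho_i$ pairwise orthogonal. Applying (3.4) to $\rho_i+\rho_j$, we see that the corresponding sets satisfy $|I_i\cap I_j|=2$.

Each $y\in M'$ has exactly two preimages $x\in W'$ for which all numbers $\varepsilon_i=2\langle x,u_i\rangle$ equal $\pm1$. They differ in the signs of $\varepsilon_1,\dots,\varepsilon_8$, and their norm is $\frac54+\frac12y^2$. By Lemma 3.3, we have $y^2\ge\frac52$, and equality holds for exactly 56 vectors, which we call *minimal*.

Let $Y$ be the set of the 28 minimal vectors with $\varepsilon_9=1$. It splits into two *classes* $Y_1$, $Y_2$, of sizes $s_1$, $s_2$, according to the sign of $\varepsilon_{10}$. For $y\in Y$, put
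$$a(y)=\pm\tfrac12(\varepsilon_1,\dots,\varepsilon_8),$$
a vector of square 2 in another copy of $\mathbb R^8$. For $y,y'\in Y$, put $\alpha=a(y)\cdot a(y')$. Let $\beta=y\cdot y'+\frac12$ if $y,y'$ are in the same class, and $\beta=y\cdot y'$ otherwise.

If $y\ne y'$, both numbers $\beta\pm\alpha$ are of the form $2\langle x,x'\rangle=\pm1$. Therefore
$$(\alpha^2,\beta^2)=(1,0)\quad\text{or}\quad(0,1).\tag{3.5}$$
In particular, $y\cdot y'\in\{\pm\frac12,-\frac32\}$ within a class, and $y\cdot y'\in\{0,\pm1\}$ between the classes.

**Remark 3.6.** The map $z\mapsto(\langle z,u_9+u_{10}\rangle,\langle z,u_9-u_{10}\rangle)\bmod2$ descends to a homomorphism $M\cup M'\to\mathbb F_2^2$. It kills the roots and takes the values $(1,0)$ and $(0,1)$ on the two classes. Consider an integral combination of roots, an odd number of vectors of $Y_\kappa$, and an even number of vectors of the other class. If it has square $\frac52$, it therefore lies in $\pm Y_\kappa$.

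## 4. Counts and bounds

We group the vectors of $Y$ according to their products with the roots. This is analogous to the combinatorial orbits of [3]. Lemmas 4.1 and 4.2(1) are close to the analysis of supports for orthogonal roots in [7].

### 4.1. Blocks

Let $y\in Y$. Each product $y\cdot\rho_i$ is an integer by (3.2), and it equals $0$ or $\pm1$ because $(y\pm\rho_i)^2\ge\frac52$. Define the *support* $S(y)=\{i\mid y\cdot\rho_i\ne0\}$, and let $k=|S(y)|$. Then
$$y=\tfrac12\sum_{i\in S(y)}\pm\rho_i+c,\qquad c^2=\tfrac12(5-k),$$
where $c$ lies in the orthogonal complement $\mathbb R^{8-r}$ of the roots.

All vectors $\frac12\sum_{i\in S(y)}\pm\rho_i\pm c$ are minimal. Those that lie in $Y$ belong to one class and form a *$k$-block*. The vector $c$, defined up to sign, is the *core* of the block.

**Lemma 4.1.** *One has $k\le3$. A $k$-block has $2^k$ elements, and their vectors $a(y)$ are pairwise orthogonal. The sum of its elements is $\pm\rho_i$ if the support is $\{i\}$, and zero if $k\ge2$.*

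*Proof.* The block is an orbit of the commuting involutions
$$\iota_i(y)=(y\cdot\rho_i)\rho_i-y,\qquad i\in S(y).$$
The involution $\iota_i$ preserves $\varepsilon_9,\varepsilon_{10}$ and changes the signs of $a(y)$ on $I_i$.

Applying $j$ distinct involutions to $y$ gives a vector whose product with $y$ is $(-1)^j(\frac52-j)\ne-\frac12$. So the orthogonality follows from (3.5). If $k=5$, we would get 16 orthogonal vectors in $\mathbb R^8$. If $k=4$, then $2c$ would be a root orthogonal to all roots.

Finally, the sum of the block is fixed by each $\iota_i$, so it is proportional to each $\rho_i$, $i\in S(y)$. ∎

If $y\cdot y'=-\frac32$, then $y+y'$ is a root. Hence such pairs are exactly those of the form $y,\iota_i(y)$ with $i\in S(y)$.

**Lemma 4.2.** *Consider two distinct blocks, with supports $S,S'$ and cores $c,c'$.*

1. *If they are in the same class, then $|S\cap S'|=0$ or $1$, and $c\cdot c'=\pm\frac12$ or $0$, respectively.*
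2. *If they are in different classes, then $|S\cap S'|=0$, $1$ or $2$, and $c\cdot c'$ lies in $\{0,\pm1\}$, $\{\pm\frac12\}$ or $\{0\}$, respectively. If $S\cap S'\ne\varnothing$, exactly half of the products between the blocks vanish.*

*Proof.* All numbers $c\cdot c'+\frac12\sum_{S\cap S'}(\pm1)$ must lie in $\{\pm\frac12\}$ in the first case and in $\{0,\pm1\}$ in the second. ∎

### 4.2. The numerical restrictions

Let $b_k$ be the number of $k$-blocks, and $b_k^\kappa$ the number of those in $Y_\kappa$. Let $2j_i$ be the number of vectors $y\in Y$ with $i\in S(y)$, and put $n=\sum j_i$. Then $n$ is the number of unordered pairs with product $-\frac32$, and
$$b_0+2b_1+4b_2+8b_3=28,\qquad n=14-\tfrac12b_0+2b_2+8b_3\le28+4b_3.\tag{4.1}$$
In particular, $b_0$ is even. Put $Q=\sum_{y\in Y}yy^{\mathsf T}$ and
$$\omega=\operatorname{tr}\bigl(Q-\tfrac{35}4\bigr)^2,\qquad
\eta=\sum_{\kappa=1,2}\Bigl(\sum_{y\in Y_\kappa}y\Bigr)^2,\qquad
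\sigma=\tfrac18(s_1-s_2)^2,$$
$$\Delta=\sum_{y\in Y_1,\ y'\in Y_2}\bigl(2(y\cdot y')^2-1\bigr).$$
By Lemma 4.2(2), only pairs of blocks with disjoint supports contribute to $\Delta$. Such a pair, consisting of a $k$-block and a $k'$-block, contributes $2^{k+k'}$ if $c\cdot c'=\pm1$; we then call the blocks *linked*. Otherwise, it contributes $-2^{k+k'}$.

**Lemma 4.3.** *One has $r\le5$ and*
$$\omega+\eta+\sigma\le17.5,\tag{A}$$
$$\Delta=150.5-4n+\sigma+\omega.\tag{B}$$
*If $r\ge1$, then also*
$$\omega\ \ge\ \sum_{i=1}^r\bigl(j_i-\tfrac{35}4\bigr)^2+\frac{(n-\frac{35}4r)^2}{8-r}\ \ge\ \frac{8\,(n-\frac{35}4r)^2}{r(8-r)}.\tag{C}$$

*Proof.* Since $\operatorname{tr}Q=70$, we have $\operatorname{tr}Q^2=612.5+\omega$. Sum $\alpha^2+\beta^2$ over all ordered pairs $y,y'\in Y$. By (3.5), the result is $28\cdot27+28\cdot13=1120$. On the other hand, $\sum\alpha^2\ge56^2/8=392$ by (2.1), and $\sum\beta^2=\operatorname{tr}Q^2+\eta+98+\sigma$. This proves (A).

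Counting the products $y\cdot y'$, we get
$$\operatorname{tr}Q^2=\sum_\kappa\bigl(6s_\kappa+\tfrac14s_\kappa^2\bigr)+4n+s_1s_2+\Delta=462-\sigma+4n+\Delta,$$
which is (B).

The diagonal entry of $Q$ in the direction of $\rho_i$ is $j_i$. If $r\ge6$, then $j_1+\dots+j_6\le42$ because $k\le3$, so $\omega\ge10.5^2/6>17.5$. Thus $r\le5$. Now (C) follows from Cauchy's inequality applied to the diagonal of $Q$. ∎

## 5. At most two roots

### 5.1. The case $r\le1$

Consider a class of size $s$. If $r=0$, then (2.1) gives $6s+\frac14s^2\ge\frac{25}{32}s^2$. So $s\le11$ for both classes, which is impossible.

Let $r=1$, and let the class contain $p$ one-blocks. Estimating the operator $\sum yy^{\mathsf T}$ of this class by its diagonal, we get
$$6s+\tfrac14s^2+4p\ \ge\ p^2+\tfrac17\bigl(\tfrac52s-p\bigr)^2.$$
This has no real solution $p$ if $s\ge15$, and it gives $p\in\{6,7\}$ if $s=14$. Hence $s_1=s_2=14$ and $n\ge12$.

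By (A) and (C), we have $n=12$ and $\omega>12$. Each class then has exactly two 0-blocks, whose sum has square at least 4. Thus $\eta\ge8$, contradicting (A).

### 5.2. The case $r=2$

The cores lie in $\mathbb R^6$, and each class has at most one 2-block.

**Lemma 5.1.** *One has $b_1^\kappa+b_2^\kappa\le6$ and $b_0^\kappa+b_1^\kappa+b_2^\kappa\le7$.*

*Proof.* Suppose that a class has seven blocks with $k\ge1$. The core of a 2-block is orthogonal to the other six. The cores of the 1-blocks have square 2 and form two orthogonal families, of sizes $p,q$ with $p+q\le7$. The matrix of products between these families has operator norm at most $\frac12\sqrt{pq}<2$. So the seven cores are linearly independent, which is impossible.

Suppose that a class has eight blocks, $\nu_k$ of them being $k$-blocks. By (2.1), the squared cosines between distinct cores, summed over ordered pairs, add up to at least $\frac{64}6-8=\frac83$. By Lemma 4.2(1), this sum is at most
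$$\frac{\nu_0(\nu_0-1)}{25}+\frac{\nu_0\nu_1}{10}+\frac{2\nu_0\nu_2}{15}+\frac{\nu_1^2}{32}.$$
For $\nu_2=0$ and $\nu_2=1$, this equals
$$\tfrac{56}{25}+\tfrac15\nu_1-\tfrac{23}{800}\nu_1^2\qquad\text{and}\qquad\tfrac{196}{75}+\tfrac7{150}\nu_1-\tfrac{23}{800}\nu_1^2,$$
respectively. Both expressions are always less than $2.64$. ∎

It follows that
$$s_\kappa+b_0^\kappa\le14+2b_2^\kappa,\qquad\text{hence}\qquad b_0\le2b_2\le4.\tag{5.1}$$
Moreover, $b_2\ge1$. Otherwise $b_0=0$ and $b_1=14$, contrary to Lemma 5.1.

**Lemma 5.2.** *The pairs of 1-blocks contribute at most 32 to $\Delta$.*

*Proof.* We first show that a 1-block is linked to at most two 1-blocks. Suppose that its core $c$ satisfies $c\cdot c_i=1$ for three such cores $c_1,c_2,c_3$, which are pairwise orthogonal. Let $d$ be the core of a 2-block. We use Remark 3.6 and Lemma 4.2.

If $d$ is in the class of the $c_i$, note that $2c-c_1-c_2-c_3$ is also the core of a 1-block of this class. So $d$ is orthogonal to it and to all $c_i$. Hence $d\cdot c=0$, whereas $d\cdot c$ must be $\pm\frac12$.

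If $d$ is in the class of $c$, note that each $c-c_i-c_j$, $i\ne j$, is the core of a 1-block of this class. So $d\cdot(c_i+c_j)=0$ for all $i\ne j$. Hence $d\cdot c_i=0$, whereas $d\cdot c_i$ must be $\pm\frac12$.

Now take the $p$ one-blocks of $Y_1$ supported on one root and the $q$ one-blocks of $Y_2$ supported on the other. There are at most $2\min(p,q)$ links between them, so they contribute at most $4(4\min(p,q)-pq)\le16$. There are two choices of the root. ∎

If $b_0\le2$, then $\Delta\le32+2\cdot16=64$, since $s_\kappa\le16$. But $n\le18$, so (B) gives $\Delta\ge78.5$.

If $b_0=4$, equality holds throughout (5.1). Thus $s_\kappa=16-b_0^\kappa$, each class has seven blocks, and $b_0^\kappa\ge1$ by Lemma 5.1. The number of pairs in $Y_1\times Y_2$ involving a 0-block is $64-3b_0^1b_0^2\le55$, so $\Delta\le87$. But $n=16$ and $\omega\ge1.5$, so (B) gives $\Delta\ge88$.

Thus, $r\ne2$.

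## 6. Three to five roots

### 6.1. The words of the roots

Regard $I_1,\dots,I_r$ as binary vectors modulo $\Omega$. They are distinct and nonzero. Together with $\Omega$, they span a doubly even code of length 8. Hence their span $H$ modulo $\Omega$ has dimension at most 3, and the code is self-dual if $\dim H=3$. The latter is automatic for $r\ge4$.

Let $y,y'\in Y$, and let $D\subset\Omega$ be the set of positions where $a(y)$ and $a(y')$ differ; it has even size. By (3.3),
$$(y-y')\cdot\rho_i\equiv\begin{cases}|D\cap I_i|&\text{if $y,y'$ are in the same class},\\ |D\cap I_i|+1&\text{otherwise}\end{cases}\pmod2.\tag{6.1}$$

Denote by $p_i$ and $q_i$ the numbers of blocks with support $\{i\}$ in $Y_1$ and $Y_2$. Let $v=b_0+2b_1$ be the number of vectors with $k\le1$.

**Lemma 6.1.**

1. *Suppose that $\sum_{i\in T}I_i=0$ in $H$. If $|T|=4$, the parity of $|S(y)\cap T|$ is constant on $Y$. If $|T|=3$, it is even on one class and odd on the other, and $T$ is not a support.*
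2. *The support of a 3-block meets all supports in the other class.*
3. *If $\dim H=3$, then*
$$\eta=2\sum_i(p_i^2+q_i^2)+\tfrac12\sum_\kappa b_0^\kappa(b_0^\kappa+4)\ \ge\ v+\tfrac32b_0.$$

*Proof.* (1) For the parities, sum (6.1) over $T$. If $|T|=3$ and $T=S(y)$, the product of the three involutions $\iota_i$ would preserve $a(y)$ up to sign, contrary to Lemma 4.1.

(2) The vectors $a(y)$ of a 3-block form an orthogonal basis of $\mathbb R^8$. Let $y'$ be in the other class. By (3.5), exactly four of the eight products $a(y)\cdot a(y')$ are nonzero, and hence so are exactly four of the products $y\cdot y'$. For disjoint supports, the latter products would all have the same absolute value.

(3) Let $y,y'$ lie in distinct blocks with the same class and support. By (6.1), the set $D$ belongs to the self-dual code. So $|D|$ is divisible by 4, and (3.5) forces $\alpha=0$ and $y\cdot y'=\frac12$. Thus, within a class, all blocks with support $\{i\}$ have the same sum, and the 0-blocks have mutual products $\frac12$. It remains to apply Lemma 4.1. ∎

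### 6.2. The case $r=3$

By (C), we have $\omega>20$, $9.6$, $5.6$ if $n\le20$, $22$, $23$, respectively. In particular, $n\ge21$.

If $I_1+I_2+I_3=0$, then Lemma 6.1(1) shows that $b_3=0$ and that all 2-blocks are in one class. Then $b_2\le3$ and $n\le20$. So $\dim H=3$.

#### 6.2.1. No 3-blocks

The core of a 2-block has square $\frac32$. It has products $\pm\frac12$ with at most two other such cores and is orthogonal to the rest. Hence these cores are linearly independent, and $b_2\le5$.

Since $n=14+2b_2-\frac12b_0\ge21$, we have $b_2\ge4$. If $b_2=4$ or $b_0\ge4$, then $n\le22$ and $\eta\ge12$, contradicting (A). Thus $b_2=5$, $v=8$ and $b_0\le2$.

Counting all pairs with disjoint supports, we get
$$\Delta\le4(v-b_0)+12b_0+\tfrac14v^2=48+8b_0.$$
But (B) gives $\Delta\ge54.5$ if $b_0=0$, and $\Delta>58.5+5.6>64$ if $b_0=2$.

#### 6.2.2. There is a 3-block

Assume that it lies in $Y_1$. By Lemmas 4.2 and 6.1(2), it is the only 3-block, all 2-blocks are in $Y_2$, and all 0-blocks are in $Y_1$. We have $b_2\le3$ and $v=20-4b_2$, and (B) gives
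$$\Delta\ge62.5-8b_2.\tag{6.2}$$

We apply Lemma 6.1(3). If $b_0\ge4$, then $\eta\ge v+12\ge20$. If $b_2\le1$, then $\eta\ge v+4\ge20$ for $b_0=2$, and $\eta\ge24$ for $b_0=0$, as the six numbers $p_i,q_i$ then add up to at least 8. So (A) leaves only $b_0\in\{0,2\}$ and $b_2\in\{2,3\}$.

Remark 3.6 restricts the links in two ways.

- A 2-block is linked to at most one 1-block. Indeed, if their cores satisfy $d\cdot c_1=d\cdot c_2=1$, then $d-c_1-c_2\ne\pm d$ is the core of a second 2-block with the same class and support.
- A 0-block $\{y\}$ is linked to at most one 2-block. Indeed, if $y\cdot d_1=y\cdot d_2=1$, then $y-d_1-d_2$ is the core of a 2-block in $Y_1$.

Since $b_2\ge2$, the pairs formed by a 0-block and a 2-block contribute at most 0 in total. With $p=\sum p_i$ and $q=\sum q_i$, we obtain
$$\Delta\le8\min(b_2,p)+4\Bigl(pq-\sum p_iq_i\Bigr)+2b_0q.$$

Let $b_2=3$. Then $p+q=4-\frac12b_0$. We get $\Delta\le4p(6-p)\le36$ if $b_0=0$, and $\Delta\le32$ if $b_0=2$.

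Let $b_2=2$. Then $p+q=6-\frac12b_0$. By (A), the sum of the squares of the six numbers $p_i,q_i$ is at most 8 if $b_0=0$, and at most 5 if $b_0=2$. In either case, at most one of these numbers vanishes, so $\sum p_iq_i\ge2$. We get $\Delta\le16+28$ or $\Delta\le16+16+12$, respectively, that is, $\Delta\le44$.

All these bounds contradict (6.2).

### 6.3. The case $r=4$

By (C), we have $\omega\ge\frac12(n-35)^2$. Hence $n\ge30$, and there is a 3-block by (4.1). Each class has at most one. Four points of the Fano plane $H\smallsetminus0$ either add up to zero or contain a line.

In the first case, all supports have odd size by Lemma 6.1(1). Then $n\le30$ and $v\ge12$, so $\omega+\eta\ge24.5$, contradicting (A).

In the second case, assume that $I_1+I_2+I_3=0$, and let $Y_1$ be the class whose supports meet $\{1,2,3\}$ evenly. By Lemma 6.1(1), the only 3-block is in $Y_1$, and we may take its support to be $\{1,2,4\}$. The possible supports of 2-blocks are
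$$\{1,3\},\ \{2,3\}\ \text{ in }Y_1,\qquad\{1,4\},\ \{2,4\},\ \{3,4\}\ \text{ in }Y_2.$$
As $n=22+2b_2-\frac12b_0\ge30$, two possibilities remain.

- $b_2=5$. Then $(j_i)=(8,8,6,10)$ and $\sigma=2$. The first inequality in (C) gives $\omega\ge12.5$, so $\Delta\ge37$ by (B). But only two pairs of blocks contribute to $\Delta$, and $\Delta\le32$.
- $b_2=4$, $b_1=2$, $b_0=0$. Then $n=30$, $\omega\ge12.5$ and $\eta\ge4$, so $\Delta\ge43$ and $\sigma\le1$. Both $s_\kappa$ are even, whence $s_1=s_2=14$. Thus $Y_1$ consists of the 3-block, one 2-block and one 1-block, the last with support $\{4\}$. This gives $\Delta\le16+8+4$, a contradiction.

### 6.4. The case $r=5$

By (A) and (C), we have $n\ge39$, so $b_3\ge3$ by (4.1). By Lemma 4.2(1), a class has at most two 3-blocks. Hence one class has two, whose supports share a single point, and the other class has at least one.

Five points of the Fano plane form a union of two lines, say $T=\{1,2,5\}$ and $T'=\{3,4,5\}$. Sort the 3-element sets $S$ by the parities of $|S\cap T|$ and $|S\cap T'|$:

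| parities | sets |
|---|---|
| even, even | $135,\ 145,\ 235,\ 245$ |
| even, odd | $123,\ 124$ |
| odd, even | $134,\ 234$ |
| odd, odd | $T,\ T'$ |

By Lemma 6.1(1), the two supports in one class are in the same row. As they share a single point, this is the first row. The support in the other class must then be in the last row, which the same lemma forbids.

All values of $r$ are now excluded, and Theorem 3.1 is proved. ∎

## 7. Proofs of the main results

### 7.1. Proof of Theorem 1.1, Addendum 1.2 and Corollary 1.3

The addendum follows from Propositions 2.3 and 2.4 and Theorem 3.1. In particular, a sextic with at least 66 tritangents is smooth, and Theorem 1.1 follows from [3, Theorem 1.1].

For the same reason, the corollary reduces to smooth curves. In that case it is [3, Theorem 1.3]: a smooth real sextic has at most 66 real tritangents, and the extremal curve is unique up to real projective transformation. ∎

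### 7.2. Proof of Theorem 1.4

We apply the lattice correspondence of [3, §2] to a section of the classical 276 equiangular lines in the Leech lattice $\Lambda$. We use the standard coordinates of [1], with the factor $1/\sqrt8$ omitted.

Choose disjoint octads $O_1,O_3,O_4$, an octad $O_2$ meeting them in $4,2,2$ points, respectively, and a point $\infty\in O_4\smallsetminus O_2$. Let $\hbar=(5,1^{23})$, with the entry 5 at $\infty$, and let $a_i=(2^8,0^{16})$ be supported on $O_i$. The lattice $B$ spanned by $\hbar,a_1,a_2,a_3$ has Gram matrix
$$\begin{pmatrix}6&2&2&2\\2&4&2&0\\2&2&4&1\\2&0&1&4\end{pmatrix},\qquad\det B=4\cdot43.$$
It is primitive in $\Lambda$, since a lattice of rank 4 and minimum at least 4 has determinant at least 64.

The 2-part of the discriminant group of $B$ is generated by the orthogonal classes $\frac12\hbar$ and $\frac12(\hbar+a_1)$, both of square $\frac32\bmod2$. They are glued to orthogonal discriminant classes $\xi_1,\xi_2$ of $B^\perp$, of square $\frac12\bmod2$.

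**The surface.** Let $N$ be the extension of
$$\mathbb Zh\oplus B^\perp(-1)\oplus\mathbb Zg,\qquad h^2=2,\quad g^2=-86,$$
by the classes $\frac12h+\xi_1$ and $\frac12g+\xi_2$. It is an even lattice of signature $(1,21)$ with discriminant group $(\mathbb Z/43)^2$. Such a lattice is unique, and it is the Néron–Severi lattice of the supersingular $K3$-surface $X$ of Artin invariant 1 in characteristic 43; see [13]. Up to sign and reflections, we may assume that $h$ is nef.

There is no $c\in N$ with $(c^2,c\cdot h)=(-2,0)$ or $(0,1)$. Indeed, the projection of $c$ to $h^\perp$ would have norm 2 or $\frac12$, so it would have no $g$-component. This projection, or its sum with $\frac12\hbar$, respectively, would be a vector of norm 2 in $\Lambda$. Hence $h$ is ample and, by [14], it presents $X$ as a double plane ramified over a smooth sextic $C$.

**The count.** There are 552 vectors $\lambda\in\Lambda$ with $\lambda^2=4$ and $\lambda\cdot\hbar=3$. The vectors $x=\lambda-\frac12\hbar$ form 276 opposite pairs. If $x$ is orthogonal to $a_1,a_2,a_3$, then $\frac12h\pm x\in N$ are classes of square $-2$ and degree 1. They are lines, and they lie over one tritangent to $C$. It remains to count such pairs.

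Put $X_i=x\cdot a_i$. Both $\lambda\cdot a_i$ and $(\hbar-\lambda)\cdot a_i$ are at most 2, so $X_i\in\{0,\pm1\}$. Let $g_{ij}=a_i\cdot a_j-\frac23$ be the products of the projections of the $a_i$ to $\hbar^\perp$. The 552 vectors $x$ form a spherical 5-design in $\mathbb R^{23}$ [2]. Therefore, summing over the 276 pairs,
$$\sum X_iX_j=30g_{ij},\qquad\sum X_iX_jX_kX_l=3(g_{ij}g_{kl}+g_{ik}g_{jl}+g_{il}g_{jk}).$$
This gives
$$\sum X_i^2=100,\qquad\sum X_1X_2=40,\qquad\sum X_1X_2X_3^2=12,$$
$$\sum X_1^2X_2^2=44,\qquad\sum X_1^2X_3^2=36,\qquad\sum X_2^2X_3^2=34.$$
Since $X_1^2X_2^2-X_1X_2\ge0$, we have $\sum X_1^2X_2^2X_3^2\le12+(44-40)=16$. Hence
$$t(C)\ge\sum\prod_{i=1}^3(1-X_i^2)\ge276-300+114-16=74.\qquad∎$$
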